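# A SHORT DETERMINATION OF THE AUTOMORPHISM GROUPS OF MEASURABLE FLAG DOMAINS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Dunne and Zierau computed the connected automorphism group of a measurable open orbit $D$ of a real form in a complex flag manifold $Z$. We give a short proof of their theorem. Averaging over a circle shows that, unless $D$ fibers over a bounded symmetric domain, its holomorphic vector fields and automorphisms extend to $Z$. A single argument with invariant volume forms then identifies the orbits in all the exceptional cases. No infinite-dimensional representation theory, chains of cycles or explicit descriptions of orbits are needed.

§**1.** We reprove the theorem of Dunne and Zierau [2] on automorphisms of open orbits in flag manifolds. Let $G$ be a connected simple complex Lie group, $Z$ a flag manifold for $G$ of positive dimension, and $G_0$ a connected real form. The center acts trivially on $Z$, so we take $G$ to be adjoint. An open $G_0$-orbit $D\subset Z$ is *measurable* if it has an invariant measure. It then has an invariant Kähler metric; throughout, metrics may be indefinite. Write $Aut(D)$ for the group of biholomorphisms of $D$, with the compact-open topology, and $Hol(D)$ for its identity component.

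**Main Theorem** ([2]). *Let $D$ be a measurable open $G_0$-orbit in $Z$.*

(1) *If $D$ fibers holomorphically and equivariantly over the hermitian symmetric space of $G_0$, and is not that space itself, then $Hol(D)$ is not a finite-dimensional Lie group.*

(2) *Otherwise $Hol(D)$ is a Lie group. For the pairs $(G_0,Z)$ of Table 1.1 it is the group shown there. For all other pairs it is $G_0$ when $G_0$ is non-compact, and $G$ when $G_0$ is compact.*

| $G_0$ | $Z$ | $Hol(D)$ |
|---|---|---|
| $SO_e(2p,2q+1)$, $p\ne0$ | isotropic $n$-planes in $\mathbf C^{2n+1}$ | $SO_e(2p,2q+2)/\mathbf Z_2$ |
| $SO(2n+1)$ | isotropic $n$-planes in $\mathbf C^{2n+1}$ | $SO(2n+2,\mathbf C)/\mathbf Z_2$ |
| $Sp(n,\mathbf R)$ | $\mathbf{CP}^{2n-1}$ | $SU(n,n)/\mathbf Z_{2n}$ |
| $Sp(p,q)$, $pq\ne0$ | $\mathbf{CP}^{2n-1}$ | $SU(2p,2q)/\mathbf Z_{2n}$ |
| $Sp(n)$ | $\mathbf{CP}^{2n-1}$ | $SL(2n,\mathbf C)/\mathbf Z_{2n}$ |
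| split $G_2$ | quadric in $\mathbf{CP}^6$ | $SO_e(3,4)$ |
| compact $G_2$ | quadric in $\mathbf{CP}^6$ | $SO(7,\mathbf C)$ |

Table 1.1. Here $n=p+q\ge2$, and every open orbit is allowed.

(3) *Give $D$ a $G_0$-invariant hermitian metric, taken to be Kähler in the cases of Table 1.1. The isometries in $Hol(D)$ form all of $Hol(D)$ when $G_0$ is non-compact, and a compact real form of $Hol(D)$ when $G_0$ is compact.*

The metric is not specified in [2]. We show in §4 that (3) covers every invariant metric for which its conclusion is true.

The theorem has two main difficulties. The first is finite dimensionality. In [2] this comes from admissibility of Dolbeault cohomology and Harish-Chandra's theory of highest weight modules. Huckleberry, who also treats non-measurable orbits, deduced it from hyperbolicity of cycle spaces [4]. He later gave a much simpler proof [5], using Kollár's estimates for orders of vanishing along chains of cycles [8]. The second difficulty is to show that the larger groups of Table 1.1 preserve $D$. Both [2] and [5] do this by working out the orbits in each family, with octonions or Matsuki duality for $G_2$.

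Our method is as follows. A circle in $G_0$ fixes a point of $D$ and acts with positive weights on the surrounding Bruhat cell. The Fourier components of a vector field on $D$ are therefore polynomial, and they have no poles on $Z$ because $D$ meets every hypersurface. This settles the first difficulty (Proposition 2.4). For the second, the Killing length of an invariant volume form is a non-zero constant on $D$, but it would vanish at a boundary point. So $D$ has no boundary in the orbit of the larger group (Lemma 3.3).

Several ingredients are borrowed. Fourier expansion under a weighted circle action goes back to H. Cartan [1]. The statements of Lemma 2.3 and Proposition 2.4 are known from [5] and [8], where they rest on chains of cycles. The use of the maximality of $K_0$ in Lemma 2.3 follows [4], and the Grassmannian in Corollary 2.5 is an idea of Tits used in [5]. Lemma 3.3 is related to the transitivity results for reductive subgroups in [7] and [10]. Propositions 2.2 and 2.6 and Lemma 3.1 shorten arguments of [2], where the approach through finite-dimensional modules is credited to Vogan. We prove them in full, so Onishchik's classification [9] is not assumed.

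Besides textbook Lie theory [3] and Wolf's basic results on open orbits [11], which are stated where needed, we use that $Aut(M)$ is a Lie transformation group when $M$ is a compact complex manifold (Bochner and Montgomery) or a bounded domain (H. Cartan). See Chapter III of [6].

§**2.** In this section we decide when $Aut(D)$ is a Lie group and bound its Lie algebra. Measurability is not needed yet. Gothic letters denote Lie algebras, and dropping the subscript $0$ means complexification. A bar denotes conjugation over $\mathfrak g_0$. We regard $\mathfrak g$ as a Lie algebra of holomorphic vector fields on $Z$.

Let $Q$ be the stabilizer of a point $z_0\in D$. By Theorem 4.5 of [11], there are a Cartan subalgebra $\mathfrak h=\overline{\mathfrak h}$ and a positive system $\Delta^+$, with $\overline{\Delta^+}=-\Delta^+$, such that $\mathfrak q$ contains $\mathfrak h$ and all negative root spaces. Let $\mathfrak u$ be the sum of the root spaces not in $\mathfrak q$. The map $x\mapsto\exp(x)z_0$ is an algebraic isomorphism of $\mathfrak u$ onto a Zariski open subset of $Z$.

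Define $\xi\in\mathfrak h$ by $\alpha(\xi)=1$ for every simple root $\alpha$. Then $\overline\xi=-\xi$, so
$$s_t=\exp(it\xi),\qquad t\in\mathbf R/2\pi\mathbf Z,$$
is a circle in $G_0$. Let $K_0$ be a maximal compact subgroup of $G_0$ containing it. The eigenspaces of $\operatorname{ad}\xi$ in $\mathfrak k$ with eigenvalue $\le0$ lie in $\mathfrak q$, and their conjugates are those with eigenvalue $\ge0$. Hence $\mathfrak k=\mathfrak k_0+(\mathfrak k\cap\mathfrak q)$, and $C=K_0z_0$ is a compact connected *complex* submanifold of $D$. If $G_0$ is compact, then $C=D=Z$.

**Definition 2.1.** *The orbit $D$ is* classical *if $G_0$ is non-compact, $B=G_0/K_0$ has an invariant complex structure (and so is hermitian symmetric), and there is an equivariant holomorphic map $\pi:D\to B$.*

The following proposition is part (1) of the main theorem.

**Proposition 2.2.** *If $D$ is classical and $\pi$ is not bijective, then $Hol(D)$ is not a finite-dimensional Lie group.*

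*Proof.* We use the Borel and Harish-Chandra embeddings ([3], Chapter VIII, §7). They realize $B$ as an open $G_0$-orbit in a flag manifold $G/P$, with $P$ the stabilizer of $b_0=\pi(z_0)$. They also give a bounded domain $\mathcal B$ in a subalgebra $\mathfrak p_+\subset\mathfrak g$ such that $x\mapsto\exp(x)b_0$ is a biholomorphism $\mathcal B\to B$.

Being holomorphic and equivariant, $\pi$ intertwines the vector fields of $\mathfrak g$. Thus $Q\subset P$, and $\pi$ is the restriction of the projection $Z\to G/P$. The fiber $F=P/Q$ is connected. Its open subset $D\cap F$ is an orbit of the compact group $G_0\cap P$, so it is all of $F$. By equivariance $D$ is the full inverse image of $B$, and $(x,w)\mapsto\exp(x)w$ is a biholomorphism $\mathcal B\times F\to D$.

Since $F$ is not a point, some $Y$ in the Lie algebra of $P$ acts non-trivially on $F$. Each holomorphic function $f$ on $\mathcal B$ gives a one-parameter group $(x,w)\mapsto(x,\exp(tf(x)Y)w)$ in $Hol(D)$. The generators $fY$ span an infinite-dimensional space. □

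**Lemma 2.3.** *If $D$ is not classical, it meets every complex hypersurface of $Z$.*

*Proof.* Suppose that a hypersurface $H$ misses $D$. Then $G_0$ is non-compact. As $\operatorname{Pic}(Z)$ is discrete, the translates $gH$ are linearly equivalent, and they have no common point. So the linear system $|H|$ defines a non-constant $G$-equivariant holomorphic map $\pi:Z\to\mathbf{CP}^N$, under which $H$ is the inverse image of a hyperplane.

The compact connected manifold $C$ is mapped into the affine complement of this hyperplane, hence to a point. Therefore the stabilizer of $\pi(z_0)$ in $G_0$ contains $K_0$. It is not $G_0$, because $\pi$ is non-constant on the open set $D$. Since $K_0$ is a maximal subgroup of the simple group $G_0$, the stabilizer is $K_0$. Thus $\pi$ maps $D$ onto an open orbit $G_0/K_0$ in the complex manifold $\pi(Z)$, and $D$ is classical. □

**Proposition 2.4.** *If $D$ is not classical, every holomorphic vector field $X$ on $D$ extends holomorphically to $Z$.*

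*Proof.* For $k\in\mathbf Z$, define a holomorphic vector field on $D$ by
$$X_k=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\,s_t^*X\,dt .$$
A basis of root vectors in $\mathfrak u$ gives coordinates $x_1,\dots,x_d$ on $\exp(\mathfrak u)z_0$. The circle multiplies $x_j$ by $e^{im_jt}$, where $m_j\ge1$ is the height of the corresponding root. On a small polydisc about $z_0$, the field $X_k$ is therefore the sum of those terms $c\,x_1^{a_1}\cdots x_d^{a_d}\,\partial/\partial x_j$ of the Taylor series of $X$ for which
$$a_1m_1+\dots+a_dm_d-m_j=k .$$
There are finitely many such terms. So $X_k$ agrees near $z_0$ with a rational vector field $R_k$ on $Z$.

The polar set $H$ of $R_k$ is a hypersurface or is empty. On the connected set $D\smallsetminus H$ we have $R_k=X_k$, so $R_k$ has no poles in $D$. By Lemma 2.3, $H$ is empty.

Thus all the $R_k$ belong to the finite-dimensional space $\mathfrak v$ of holomorphic vector fields on $Z$. They transform by distinct characters of the circle, so only finitely many are non-zero. Their sum has the same Taylor series as $X$, and hence extends $X$. □

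**Corollary 2.5.** *If $D$ is not classical, then $Aut(D)$ is the stabilizer of $D$ in $Aut(Z)$. In particular it is a Lie group.*

*Proof.* For $z\in Z$, let $\iota(z)\subset\mathfrak v$ be the subspace of fields vanishing at $z$. This defines a $G$-equivariant holomorphic map of $Z$ into a Grassmannian of $\mathfrak v$. It is injective, hence an embedding, because the parabolic subalgebra $\iota(z)\cap\mathfrak g$ determines $z$.

By Proposition 2.4, each $\varphi\in Aut(D)$ induces $\varphi_*\in GL(\mathfrak v)$, and $\varphi_*\iota(z)=\iota(\varphi(z))$ for $z\in D$. By the identity theorem $\varphi_*$ preserves $\iota(Z)$. So $\iota^{-1}\varphi_*\iota$ is an automorphism of $Z$ extending $\varphi$. It depends continuously on $\varphi$, since $\varphi_*$ does. Hence $Aut(D)$ is isomorphic, as a topological group, to the stabilizer of the closed set $Z\smallsetminus D$. This is a closed subgroup of the Lie group $Aut(Z)$. □

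**Proposition 2.6.** *Let $\mathfrak a\supset\mathfrak g$ be a finite-dimensional complex Lie algebra of holomorphic vector fields on $D$. Either $\mathfrak a=\mathfrak g$, or $\mathfrak g$ has two root lengths and $\mathfrak a=\mathfrak g\oplus E$, where $E$ is the irreducible $\mathfrak g$-module whose highest weight is the dominant short root $\gamma$.*

*Proof.* The fields in $\mathfrak a$ vanishing at $z_0$ form a $\mathfrak q$-submodule, so evaluation at $z_0$ is a $\mathfrak q$-homomorphism $\operatorname{ev}:\mathfrak a\to\mathfrak g/\mathfrak q$. A highest weight vector in $\mathfrak a$ commutes with $\mathfrak u$, and the local flows of $\mathfrak u$ carry $z_0$ to all nearby points. Such a vector is therefore determined by its value at $z_0$. It follows that the highest weights of $\mathfrak a$ are dominant roots, each occurring at most once. There is one dominant root of each length, and the long one is accounted for by $\mathfrak g$. □

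§**3.** We next find the flag manifolds on which $E$ can occur, and then finish the proof. Number the simple roots $\alpha_j$ as in Bourbaki. Call $Z$ *exceptional* if exactly one simple root space lies in $\mathfrak u$, and the root is $\alpha_n$ in type $\mathrm B_n$, $\alpha_1$ in type $\mathrm C_n$ (with $n\ge2$), or $\alpha_1$ in type $\mathrm G_2$. These are the three flag manifolds of Table 1.1.

**Lemma 3.1.** *If $\mathfrak a\neq\mathfrak g$ in Proposition 2.6, then $Z$ is exceptional.*

*Proof.* Table 3.2 gives, in each type, a long root $\beta=\gamma-m\alpha$ with $\alpha$ simple.

| Type | $\beta$ |
|---|---|
| $\mathrm B_n$ | $\gamma-\alpha_n=\alpha_1+\dots+\alpha_{n-1}$ |
| $\mathrm C_n$ | $\gamma-\alpha_1=2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ |
| $\mathrm G_2$ | $\gamma-2\alpha_1=\alpha_2$ |
| $\mathrm F_4$ | $\gamma-\alpha_3=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4$ |

Table 3.2

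The $\mathfrak q$-module $\operatorname{ev}(E)\subset\mathfrak g/\mathfrak q$ contains the image of $\mathfrak g_\gamma$, and hence that of $(\operatorname{ad}\mathfrak g_{-\alpha})^m\mathfrak g_\gamma=\mathfrak g_\beta$. But $\beta$ is longer than $\gamma$, so it is not a weight of $E$. Thus $\mathfrak g_\beta\subset\mathfrak q$, and $\mathfrak q$ contains the root space of every simple root occurring in $\beta$. Since $\mathfrak q\ne\mathfrak g$, the table gives the result. □

Suppose that $Z$ is exceptional, and consider the corresponding standard inclusion $\mathfrak g\subset\mathfrak g^1$:
$$\mathfrak{so}(2n+1,\mathbf C)\subset\mathfrak{so}(2n+2,\mathbf C),\qquad \mathfrak{sp}(n,\mathbf C)\subset\mathfrak{sl}(2n,\mathbf C),\qquad \mathfrak g_2\subset\mathfrak{so}(7,\mathbf C).$$
The action of $G$ on $Z$ extends to the adjoint group $G^1$ of $\mathfrak g^1$. Indeed, let $V$ be a half-spin module of $\mathfrak g^1$ in the first case, and the standard module in the other two. Its restriction to $\mathfrak g$ is the fundamental module for $\alpha_n$, $\alpha_1$, $\alpha_1$ respectively. So $Z$ is the only closed $G$-orbit in $\mathbf P(V)$, and it lies in the closed $G^1$-orbit. The two orbits have the same dimension, namely $n(n+1)/2$, $2n-1$ or $5$, and therefore coincide.

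Up to conjugacy and centers, the real forms of $G$, compact ones included, are the smaller groups in the standard inclusions
$$SO_e(2p,2q+1)\subset SO_e(2p,2q+2),$$
$$Sp(n,\mathbf R)\subset SU(n,n),\qquad Sp(p,q)\subset SU(2p,2q),$$
$$G_{2,\rm split}\subset SO_e(3,4),\qquad G_{2,\rm compact}\subset SO(7).$$
Let $G_0^1$ be the image in $G^1$ of the larger group. It is a real form of $G^1$ containing $G_0$, and it is compact exactly when $G_0$ is. All these groups have compact Cartan subgroups.

If $Z$ is not exceptional, put $G^1=G$ and $G^1_0=G_0$. In every case, part (2) now says that $Hol(D)$ is $G_0^1$ for non-compact $G_0$, and $G^1$ for compact $G_0$.

From here on $D$ is measurable. We use two facts from §6 of [11]; see especially Theorem 6.3 there.

(a) A measurable open orbit has an invariant volume form and an invariant Kähler metric. Its isotropy algebra $\mathfrak l_0=\mathfrak g_0\cap\mathfrak q$ is a real form of a Levi factor of $\mathfrak q$.

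(b) If a real form has a compact Cartan subgroup, then all its open orbits are measurable.

In particular every open orbit in Table 1.1 is measurable. None falls under part (1), since $Q$ is maximal.

**Lemma 3.3.** *The group $G_0^1$ preserves $D$.*

*Proof.* We may assume that $Z$ is exceptional. The orbit $D^1=G_0^1z_0$ is open and connected, and contains $D$. By (a) and (b) it has a $G_0^1$-invariant volume form $\Omega$. For $z\in D^1$, let $\omega_z\in\bigwedge^{2d}\mathfrak g_0^*$ be the pullback of $\Omega_z$ under the evaluation map $\mathfrak g_0\to T_zZ$, where $2d=\dim_{\mathbf R}Z$. Then $\omega_z\ne0$ exactly when $G_0z$ is open. Using the bilinear form induced by the Killing form of $\mathfrak g_0$, set
$$f(z)=\langle\omega_z,\omega_z\rangle .$$
This is a continuous $G_0$-invariant function on $D^1$.

Now $\omega_{z_0}$ is the exterior product of a basis of the annihilator of $\mathfrak l_0$, and $f(z_0)$ is the Gram determinant of that basis. By (a) the Killing form is non-degenerate on $\mathfrak l_0$, so $f(z_0)\ne0$. If $z\in D^1$ lies in the closure of $D$, then $f(z)=f(z_0)\ne0$. The orbit $G_0z$ is then open, so it meets $D$ and equals $D$. Thus $D$ is open and closed in $D^1$, and $D=D^1$. □

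**Lemma 3.4.** *Let $X\in\mathfrak g$ be non-zero, with $\operatorname{ad}X$ diagonalizable and all its eigenvalues real. Then $\exp X$ preserves no volume form on $Z$.*

*Proof.* After conjugation, $X$ is a dominant element of $\mathfrak h$. Then $\exp X$ fixes $z_0$, and its real Jacobian there is $\exp\big(2\sum\alpha(X)\big)$, summed over the roots of $\mathfrak u$. Every term is non-negative, and that of the highest root is positive. So the Jacobian is not $1$. □

*Proof of part (2).* Either $D$ is not classical, or $D=B$ is a bounded domain. By Corollary 2.5 in the first case and Cartan's theorem in the second, $Hol(D)$ is a Lie group. Regard its Lie algebra $\mathfrak s$ as a real Lie algebra of holomorphic vector fields on $D$, and put $\mathfrak a=\mathfrak s+i\mathfrak s$.

By Lemma 3.3 we have $\mathfrak g_0^1\subset\mathfrak s$, so $\mathfrak g\subset\mathfrak g^1\subset\mathfrak a$. By Proposition 2.6 and Lemma 3.1, the $\mathfrak g$-module $\mathfrak a/\mathfrak g$ is irreducible if $Z$ is exceptional and zero otherwise. Hence $\mathfrak a=\mathfrak g^1$, and
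$$\mathfrak g_0^1\subset\mathfrak s\subset\mathfrak g^1 .$$
The real $\mathfrak g_0^1$-module $\mathfrak g^1/\mathfrak g_0^1\cong\mathfrak g_0^1$ is irreducible, so $Hol(D)$ is $G_0^1$ or $G^1$. The second alternative holds exactly when $D=Z$. This is the case if $G_0$ is compact. If $G_0$ is non-compact, then $\mathfrak g_0$ contains an element $X$ as in Lemma 3.4. Since $\exp X$ preserves a volume form on $D$, we have $D\neq Z$. □

*Proof of part (3).* We first show that $G_0^1$ preserves the metric. Only exceptional $Z$ needs an argument. A closed invariant $2$-form on $D$ pulls back to a $2$-cocycle on $\mathfrak g_0$. By Whitehead's lemma this cocycle is $(X,Y)\mapsto\langle\eta,[X,Y]\rangle$ for some $\eta\in\mathfrak g_0$. It vanishes for $X\in\mathfrak l_0$, so $\eta$ centralizes $\mathfrak l_0$. As $Q$ is maximal, that centralizer is one-dimensional. The $G_0$-invariant Kähler metrics on $D$ are therefore all proportional. By (a) and (b), applied to $D=G_0^1z_0$, one of them is $G_0^1$-invariant. So all of them are.

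This proves (3) for non-compact $G_0$. For compact $G_0$ we have $Hol(D)=G^1=G_0^1\exp(i\mathfrak g_0^1)$. Lemma 3.4, applied to $G^1$, shows that the identity is the only isometry in $\exp(i\mathfrak g_0^1)$. So the isometries in $Hol(D)$ form the compact real form $G_0^1$. □

§**4.** We close with two remarks on the scope of these results.

First, part (3) cannot be strengthened. Let $Z$ be exceptional, and suppose that the conclusion of (3) holds for some invariant hermitian metric. This metric is then invariant under a real form of $G^1$ having $D$ as a measurable open orbit. As a flag manifold for $G^1$, the space $Z$ is irreducible hermitian symmetric, so the isotropy algebra of that real form acts irreducibly on $T_{z_0}Z$. By Schur's lemma the metric is a multiple of an invariant Kähler metric. Other $G_0$-invariant hermitian metrics do exist: the center of $\mathfrak l_0$ has at least two weight spaces in $\mathfrak u$, and the metric may be rescaled on one of them. It is also necessary to take the isometries within $Hol(D)$. For example, on the Grassmannian of planes in $\mathbf C^4$, passing to the orthogonal complement for the standard bilinear form is a holomorphic isometry outside the identity component.

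Second, Corollary 2.5 concerns the whole group $Aut(D)$ and does not use measurability. For simple $G$ it therefore shows that the full automorphism group of every non-classical open orbit is a Lie group acting on $Z$. The Lie property of the full group was proved in [4] through hyperbolicity of cycle spaces, and it is noted in [5] that the simpler argument given there covers only the identity component.
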